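\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Sharp variational estimates for arithmetic spheres]{Sharp variational estimates and ergodic theorems for arithmetic spheres of non-integer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c>1$ be a non-integer and let $d>120c^3$. We consider the ergodic averages of $d$ commuting transformations over the arithmetic spheres
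\[
\{n\in\Z^d:\lfloor|n_1|^c\rfloor+\ldots+\lfloor|n_d|^c\rfloor=\la\}.
\]
We prove that their $r$-variation, taken over all radii, is bounded on $L^p$ if and only if $p>d/(d-c)$ and $r>\max\{2,cp/d\}$. For $r>2$ it has restricted weak type on the two critical lines $p=d/(d-c)$ and $r=cp/d$. In these dimensions this confirms a conjecture of Iosevich, Langowski, Mirek and Szarek and answers their question about variational estimates. Up to endpoints, the result extends to spheres built from smooth regularly varying functions. For almost every choice of coefficients in the defining equation, the sharp maximal inequality holds as soon as $d>4c$.
\end{abstract}

\maketitle

\section{Introduction}

For a real number $c>1$ and $\la\in\Z_+$ consider the arithmetic sphere
\[
\mathbf S_c^d(\la):=\{n\in\Z^d:\lfloor|n_1|^c\rfloor+\ldots+\lfloor|n_d|^c\rfloor=\la\}.
\]
By a \emph{system} we mean a $\sigma$-finite measure space $X$ with commuting invertible measure-preserving maps $T_1,\ldots,T_d$. The subject of this paper is the behavior, as $\la\to\infty$, of
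\begin{equation}\label{A}
A_\la f(x):=\frac1{\#\mathbf S_c^d(\la)}\sum_{n\in\mathbf S_c^d(\la)}f(T_1^{n_1}\cdots T_d^{n_d}x).
\end{equation}
In all cases treated below the spheres are nonempty for $\la\ge\la_0$, and only such $\la$ are considered. We ask for which exponents one has
\begin{equation}\label{V}
\|V^r(A_\la f:\la\ge\la_0)\|_{L^p(X)}\lesssim\|f\|_{L^p(X)}\qquad\text{in every system,}
\end{equation}
where $V^r$ is the $r$-variation seminorm, see Section \ref{sec:not}. For $r=\infty$ this is the maximal inequality. For $r<\infty$ it is a quantitative form of almost everywhere convergence.

For spherical means in $\R^d$ the answer is known. The maximal function is bounded exactly for $p>d/(d-1)$, by Stein \cite{St} and Bourgain \cite{B2}. Jones, Seeger and Wright \cite{JSW} proved that the $r$-variation is bounded if in addition $r>\max\{2,p/d\}$, and that this is sharp up to the line $r=p/d$. Restricted weak type estimates for $d\ge3$ are due to Bourgain \cite{B1} for the maximal function at $p=d/(d-1)$, and to Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BORSS} for $r=p/d>2$.

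Less is known on the lattice. For $c=2$ and $d\ge5$, Magyar, Stein and Wainger \cite{MSW} found the sharp range $p>d/(d-2)$ for the maximal function, and Ionescu \cite{I} proved restricted weak type at the endpoint. Partial ranges for integers $c\ge3$ were obtained in \cite{Ma,Hu,ACHK}. However, \eqref{V} is false for every integer $c$ and every $r<\infty$. Indeed, if each $T_k$ swaps the two points of $X=\{-1,1\}$ and $f(x)=x$, then $A_\la f=(-1)^\la f$. Bhojak, Samanta and Shrivastava \cite{BSS} showed that for $c=2$ the variation is unbounded even along dyadic radii, and bounded it along sparse sequences of factorials.

Averages with non-integer $c$ were introduced by Iosevich, Langowski, Mirek and Szarek \cite{ILMS}. They proved maximal and pointwise ergodic theorems for $d=3$, $1<c<11/10$ and $p>(11-4c)/(11-7c)$. They asked for higher dimensional versions, for an extension to spheres defined by regularly varying functions, and for variational estimates. They also conjectured that for $c>2$ the sharp range is $p>d/(d-c)$. These are Problems 1, 3, 5 and 4 of \cite{ILMS}. Our results are of three kinds.

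\begin{enumerate}
\item[1.] \textbf{Arithmetic spheres.} For every non-integer $c>1$ and $d>120c^3$ we find all pairs $(p,r)$ for which \eqref{V} holds. The answer is the Euclidean one with $d$ replaced by $d/c$.
\item[2.] \textbf{Generalized spheres.} Up to endpoints, the same holds for regularly varying functions with different indices $c_k$. The role of the dimension is played by $\sum_k1/c_k$.
\item[3.] \textbf{Generic coefficients.} For almost all coefficients, the threshold $p>d/(d-c)$ is attained in dimensions $d>4c$.
\end{enumerate}

\subsection{Variational estimates and ergodic theorems}
The main result is the following.

\begin{thm}\label{thm:main}
Let $c>1$ be a non-integer, let $d>120c^3$, and let $1\le p<\infty$ and $1\le r\le\infty$.
\begin{itemize}
\item[(i)] (Strong type). Inequality \eqref{V} holds if and only if
\[
p>\frac d{d-c}\qquad\text{and}\qquad r>\max\Big\{2,\frac{cp}d\Big\}.
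\]
\item[(ii)] (Endpoints). If $r>2$, and either $p=d/(d-c)$ or $r=cp/d$, then $f\mapsto V^r(A_\la f:\la\ge\la_0)$ is of restricted weak type $(p,p)$ in every system.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $c$ and $d$ be as above. The operator $f\mapsto\sup_\la|A_\la f|$ is bounded on $L^p(X)$ in every system if and only if $p>d/(d-c)$. If $d/(d-c)<p<\infty$ and $f\in L^p(X)$, then $A_\la f$ converges almost everywhere and in norm to the mean ergodic projection of $f$ onto the invariant functions.
\end{cor}

We know of no earlier sharp variational inequality for a family of lattice spheres taken over all radii. The conditions $p>d/(d-c)$ and $r>cp/d$ are necessary whenever $d>c$ and $\#\mathbf S_c^d(\la)\simeq\la^{d/c-1}$. In particular, the range $p>3/2$ expected in \cite{ILMS} for $d=3$ is too large.

\subsection{Generalized spheres}
We use a smooth version of the class of functions from \cite{ILMS}, with no upper bound on the index.

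\begin{defn}
For $c>1$, let $\mathcal R_c$ consist of all nondecreasing $h:[0,\infty)\to[0,\infty)$ that are positive and smooth near infinity and satisfy
\[
\lim_{x\to\infty}\frac{x^lh^{(l)}(x)}{h(x)}=c(c-1)\cdots(c-l+1)\qquad\text{for every }l\in\Z_+.
\]
We extend each $h$ to an even function on $\R$.
\end{defn}

For example, $h$ may equal $ax^c(\log x)^b$ for large $x$. Given $h_k\in\mathcal R_{c_k}$, $1\le k\le d$, let $\vp_k$ be the inverse of $h_k$ near infinity, and put
\[
Q(n):=\sum_{k=1}^d\lfloor h_k(n_k)\rfloor,\qquad R(\la):=\#\{n\in\Z^d:Q(n)=\la\},\qquad\g_k:=\frac1{c_k},\qquad\g:=\sum_{k=1}^d\g_k.
\]
Define $A_\la$ as in \eqref{A}, using the sphere $\{Q=\la\}$.

\begin{thm}\label{thm:gen}
Suppose that no $c_k$ is an integer and that $\g>120\max_kc_k^2$. Then
\begin{equation}\label{asym}
R(\la)\sim\frac{2^d\prod_k\Gamma(1+\g_k)}{\Gamma(\g)}\cdot\frac{\vp_1(\la)\cdots\vp_d(\la)}\la\qquad\text{as }\la\to\infty.
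\end{equation}
Inequality \eqref{V} holds if $r>2$ and $\g/(\g-1)<p<\g r$. It fails if $p<\g/(\g-1)$ or $p>\g r$. The convergence statement of Corollary \ref{cor} holds for $\g/(\g-1)<p<\infty$.
\end{thm}

Formula \eqref{asym} is only a step in the proof. For pure powers, such formulas are known with $O(c^2\log(2c))$ variables, see Arkhipov and Zhitkov \cite{AZ}. For recent work on Waring's problem with real exponents see \cite{Bh,Mad}.

\subsection{Spheres with generic coefficients}
The cubic dependence on $c$ comes from Weyl sums, see Remark \ref{rem}. For the maximal inequality it can be made linear by choosing the coefficients generically. Here $c$ may be an integer.

\begin{thm}\label{thm:ae}
Let $c>1$ and $d>4c$. For almost every $a\in(0,\infty)^d$, the spheres defined by $h_k(x)=a_k|x|^c$ satisfy \eqref{asym} and the conclusions of Corollary \ref{cor}. Moreover, \eqref{V} holds for $r>2$ and $d/(d-c)<p<r$.
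\end{thm}

The exceptional set of $a$ does not depend on the system or on the function.

\subsection{Structure of the paper}
In \cite{MSW,ILMS} the multiplier of $A_\la$ is approximated by continuous ones, and an $\ell^2$ bound for the error is interpolated with a trivial $\ell^1$ bound. To reach $d/(d-c)$ in this way one would need square-root cancellation in each variable. We avoid this by using $TT^*$ arguments of Stein--Tomas type \cite{To}, which are close in spirit to the Hal\'asz--Montgomery method. The kernel of $TT^*$ is a product of one-dimensional correlation sums, and Young's inequality raises it to a power comparable with $d/c$. A very small saving in these sums therefore yields the sharp exponent. A scalar version of the argument gives the line $p=d/(d-c)$. A Hilbert space valued version, which also uses almost orthogonality in the variable of the circle method, gives the point $(p,r)=(2d/c,2)$.

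Section \ref{sec:exp} bounds the correlation sums. Related autocorrelations of $\lfloor n^c\rfloor$ were used by Urban and Zienkiewicz \cite{UZ} in a weak type $(1,1)$ problem. Section \ref{sec:one} contains the two $TT^*$ estimates and the proof of \eqref{asym}. In Section \ref{sec:sq} we sum over scales by comparing the averages with a martingale, following \cite{JKRW,JSW}. The passage from local $L^p$-improving bounds to global ones is familiar from sparse domination, see \cite{BORSS}. No surface measure or polar decomposition appears, which is why generalized spheres cause no extra difficulty. Theorems \ref{thm:main} and \ref{thm:gen} are proved in Section \ref{sec:pf}, and Theorem \ref{thm:ae} in Section \ref{sec:ae}.

\subsection{Open problems}
\begin{enumerate}
\item[1.] Our method does not reach low dimensions. In particular, we prove no positive result for $d=3$. Does Corollary \ref{cor} hold for every non-integer $c$ in dimensions $d\ge Cc$?
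\item[2.] Is the variation operator of weak type at $p=d/(d-c)$? On the line $r=cp/d$ it is not, by the second example in Section \ref{sec:nec}.
\end{enumerate}

\section{Notation}\label{sec:not}

\subsection{Basic notation}
We write $e(z):=e^{2\pi iz}$, $\|t\|:=\operatorname{dist}(t,\Z)$ and $p':=p/(p-1)$. Thus $\g'=d/(d-c)$ for $\mathbf S_c^d(\la)$. Constants in $\lesssim$ and $\simeq$ may depend on $d$, on the functions $h_k$ and on the exponents. The letter $\delta$ denotes a small positive constant that may change from line to line. For a finite set $B\subset\Z^d$ we put $\langle f\rangle_{p,B}:=(|B|^{-1}\sum_{x\in B}|f(x)|^p)^{1/p}$. Every $h\in\mathcal R_c$ satisfies $h(x)=x^{c+o(1)}$ and $h(yx)/h(x)\to y^c$ as $x\to\infty$, locally uniformly in $y\ge0$.

\subsection{$r$-variations}
For complex numbers $(b_\la)_{\la\in\mathbb I}$, where $\mathbb I\subseteq\R$, let
\[
V^r(b_\la:\la\in\mathbb I):=\sup_{\la_1<\ldots<\la_m}\Big(\sum_{i<m}|b_{\la_{i+1}}-b_{\la_i}|^r\Big)^{1/r},
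\]
with the usual change for $r=\infty$. This is nonincreasing in $r$. The norm $\|b\|_{\mathbf V^2(\mathbb I)}:=\sup_{\mathbb I}|b_\la|+V^2(b_\la:\la\in\mathbb I)$ is submultiplicative.

By Calder\'on's transference principle \cite{C}, it suffices to prove our strong and restricted weak type estimates for the operators
\[
M_\la f(x):=\frac1{R(\la)}\sum_{Q(n)=\la}f(x-n),\qquad x\in\Z^d.
\]

\subsection{Boxes and martingales}\label{sec:box}
Fix a large integer $j_0$. For $j\ge j_0$ write $\La:=2^j$ and $\mathbb I_j:=[\La,2\La)\cap\Z$. Let $N_k=N_k(j)$ be the least power of two with $h_k(N_k)\ge4\La$. Then
\begin{equation}\label{N}
h_k(N_k)\simeq\La,\qquad N_k(i)/N_k(j)\lesssim2^{-\delta(j-i)}\quad\text{for }j_0\le i\le j.
\end{equation}
The box $\B:=\Z^d\cap\prod_k[-N_k,N_k]$ contains the spheres $\{Q=\la\}$ for $\la\in\mathbb I_j$. Let $\mathcal D_j$ be the partition of $\Z^d$ into the boxes $\prod_k[m_kN_k,(m_k+1)N_k)$, $m\in\Z^d$. For $B\in\mathcal D_j$, let $3B$ be the union of $B$ and its neighbors, so that $B-\B\subseteq3B$.

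The partitions $\mathcal D_j$ are nested. Let $E_j$ be the conditional expectation with respect to $\mathcal D_j$, and let $E_{j_0-1}$ be the identity. Put $D_j:=E_{j-1}-E_j$ for $j\ge j_0$, and $D_j:=0$ for $j<j_0$. For $1<p<\infty$ and $r>2$, the inequalities of Burkholder and L\'epingle (see \cite{JKRW,JSW}) state that
\begin{equation}\label{mart}
\Big\|\Big(\sum_j|D_jf|^2\Big)^{1/2}\Big\|_{p}+\|V^r(E_jf:j\ge j_0)\|_{p}\lesssim\|f\|_{p}.
\end{equation}
Here and below $\|\cdot\|_p$ is the norm of $\ell^p(\Z^d)$.

\section{Exponential sum estimates}\label{sec:exp}

In this section $c>1$ is a non-integer, $h\in\mathcal R_c$, $N$ is large and $v\in\Z$. Further, $I$ is an interval such that both $I$ and $I+v$ lie in $[-N,N]$.

\begin{prop}\label{prop:cor}
Let $|t|,|s|\le1/2$ and $X:=h(N)(\|t-s\|+|tv|/N)$. Then
\[
\Big|\sum_{n\in I}e\big(t\lfloor h(n+v)\rfloor-s\lfloor h(n)\rfloor\big)\Big|\lesssim N(1+X)^{-1/(60c^3)}.
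\]
\end{prop}

We need two derivative tests. Let $\Phi$ be a real smooth function with $0<\mu\le|\Phi^{(l)}|\le4\mu$ on an interval $I'$ of length at most $N$. For $l=2$, van der Corput's test \cite[Corollary 8.13]{IK} gives
\begin{equation}\label{vdc}
\Big|\sum_{n\in I'}e(\Phi(n))\Big|\lesssim N\mu^{1/2}+\mu^{-1/2}.
\end{equation}
For $l\ge3$ and every $\eps>0$, Heath-Brown's theorem \cite[Theorem 1]{HB} gives
\begin{equation}\label{hb}
\Big|\sum_{n\in I'}e(\Phi(n))\Big|\lesssim_{l,\eps}N^{1+\eps}\Big(\mu^{\frac1{l(l-1)}}+N^{-\frac1{l(l-1)}}+N^{-\frac2{l(l-1)}}\mu^{-\frac2{l^2(l-1)}}\Big).
\end{equation}
We first treat sums without integer parts.

\begin{lem}\label{lem:sm}
Let $|\alpha|,|\beta|\le N$, and suppose that $Y:=h(N)(|\alpha-\beta|+|\alpha v|/N)>0$. Put $Z:=\min\{Y,N\}$ and $\Phi(x):=\alpha h(x+v)-\beta h(x)$. Then
\[
\Big|\sum_{n\in I}e(\Phi(n))\Big|\lesssim NZ^{-1/(52c^2)}.
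\]
\end{lem}

\begin{proof}
We may assume that $Z$ is large. If $Y\le N^{3/2}$, let $l:=2$. Otherwise define $l\ge3$ by $N^{l-3/2}<Y\le N^{l-1/2}$. Since $Y\le4Nh(N)\le N^{c+3/2}$, we have $l<c+3$. Put
\[
b:=c-l,\qquad\kappa:=|b|+\tfrac12,\qquad\psi:=h^{(l)},\qquad\chi:=\psi'/\psi,\qquad\theta:=Z^{-1/(52c)}.
\]
As $c$ is not an integer, we have $0<|b|\le3c$, and for $|x|\to\infty$,
\[
|\psi(x)|\simeq h(x)|x|^{-l},\qquad x\chi(x)\to b,\qquad x^2\chi'(x)\to-b.
\]
Note that $\theta N\ge N^{1/2}$. Hence $|\chi(x)|\le\kappa/|x|$ for $|x|\ge\theta N$, and
\begin{equation}\label{psi}
\theta^{\kappa}\le|\psi(x)/\psi(\tilde x)|\le\theta^{-\kappa}\qquad\text{if }|x|,|\tilde x|\in[\theta N,N].
\end{equation}

Discard the points $x\in I$ with $|x|<\theta N$ or $|x+v|<\theta N$. At most three intervals remain. On them write $\Phi^{(l)}=\psi G$, where
\[
G:=(\alpha-\beta)+\alpha(z-1),\qquad z(x):=\psi(x+v)/\psi(x).
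\]
We claim that
\begin{equation}\label{z}
|z-1|\lesssim\theta^{-\kappa-1}|v|/N,\qquad|z'|\gtrsim\theta^\kappa|v|/N^2.
\end{equation}
If $|v|>\theta N$, the first bound follows from \eqref{psi}. If $|v|\le\theta N$, then $x$ and $x+v$ have the same sign, and it follows from $|\log z|\le\kappa|v|/(\theta N)$. For the second bound, use $z'=z\cdot(\chi(x+v)-\chi(x))$. The last factor has modulus $\gtrsim|v|/N^2$. When $x$ and $x+v$ have the same sign this is seen by integrating $\chi'$. Otherwise $\chi(x+v)$ and $\chi(x)$ have opposite signs and modulus $\gtrsim1/N$. This proves \eqref{z}.

In particular $G$ is monotone on each remaining interval. With $y:=Y/h(N)$ we have $|G|\lesssim\theta^{-\kappa-1}y$. If $|\alpha-\beta|\ge C\theta^{-\kappa-1}|\alpha v|/N$ for a large constant $C$, then $|G|\gtrsim y$. In the opposite case $|\alpha v|/N\gtrsim\theta^{\kappa+1}y$, so $|G'|\gtrsim\theta^{2\kappa+1}y/N$. We then discard from each interval the $\theta N$-neighborhood of the point where $|G|$ is smallest, and obtain $|G|\gtrsim\theta^{2\kappa+2}y$ on the rest. Since $3\kappa+2\le13c$ and $\theta^{13c}=Z^{-1/4}$, in both cases \eqref{psi} gives
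\begin{equation}\label{size}
Z^{-1/4}YN^{-l}\lesssim|\Phi^{(l)}|\lesssim Z^{1/4}YN^{-l}.
\end{equation}

We have discarded $O(\theta N)$ integers, which is acceptable. What remains is a union of $O(1)$ intervals on which $|\psi|$ and $|G|$ are monotone. Splitting according to the dyadic sizes of these two functions, we get $O(\log Z)$ intervals on which $\mu\le|\Phi^{(l)}|\le4\mu$, with $\mu$ in the range \eqref{size}.

If $l=2$, then \eqref{vdc} bounds the sum over each of them by a multiple of
\[
Z^{1/8}(Y^{1/2}+NY^{-1/2})\lesssim NZ^{-1/8}.
\]
If $l\ge3$, then $Z=N$ and $N^{-7/4}\lesssim\mu\lesssim N^{-1/4}$, so \eqref{hb} gives $O(N^{1+\eps-1/(4l(l-1))})$. As $l(l-1)\le(c+3)(c+2)\le12c^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cor}]
For an integer $J\ge2$ let $w(y):=\min\{1,(J\|y\|)^{-1}\}$. We use the standard expansions, see \cite[Sections 3.3 and 4.2]{ILMS},
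\begin{gather}
e(t\lfloor y\rfloor)=\sum_{|m|\le J}c_m(t)e((t+m)y)+O(w(y)),\qquad|c_m(t)|\lesssim\frac1{1+|m|},\label{floor}\\
w(y)=\sum_{m\in\Z}b_me(my),\qquad|b_m|\lesssim\min\Big\{\frac{\log J}J,\frac J{m^2}\Big\}.\notag
\end{gather}
They hold uniformly in $y\in\R$ and $|t|\le1/2$. We may assume that $X$ is large, and we take $J:=\lceil X^{1/(3c)}\rceil$. Since $X\le2h(N)$, we have $N\ge X^{1/c-o(1)}$ and $J^2\le N$.

Apply \eqref{floor} to both factors in the sum. The main terms are sums from Lemma \ref{lem:sm} with $\alpha=t+m$ and $\beta=s+m'$. For these $Y\ge X$, and their coefficients have total size $O(\log^2J)$. The error is at most a multiple of
\[
\sum_{|n|\le N}w(h(n))\lesssim\frac{N\log J}J+\log J\max_{1\le m\le J^2}\Big|\sum_{|n|\le N}e(mh(n))\Big|.
\]
Lemma \ref{lem:sm} applies to the last sum with $Y\ge h(N)\ge X/2$. In total we obtain
\[
N(\log X)^2\big(\min\{X,N\}^{-1/(52c^2)}+J^{-1}\big)\lesssim NX^{-1/(60c^3)}.\qedhere
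\]
\end{proof}

\section{Estimates at a single scale. Proof of formula \eqref{asym}}\label{sec:one}

In Sections \ref{sec:one}--\ref{sec:pf} we assume the hypotheses of Theorem \ref{thm:gen}. They are satisfied in the setting of Theorem \ref{thm:main}, where $\g=d/c$.

\subsection{Preliminary reductions}
Fix $j\ge j_0$. For $|t|\le1/2$ define
\[
U_tf(x):=\frac1{|\B|}\sum_{n\in\B}e(tQ(n))f(x-n),
\]
and let $m_t(\xi)$ be the Fourier multiplier of $U_t$. The kernel of $U_t$ is the tensor product of the functions
\begin{equation}\label{factor}
(2N_k+1)^{-1}\ind_{[-N_k,N_k]}(n)\,e(t\lfloor h_k(n)\rfloor).
\end{equation}
Each has $\ell^1$ norm one and, by the monotonicity of $h_k$, total variation $O((1+\La|t|)/N_k)$.

Put $\rho(\la):=\La R(\la)/|\B|$. For $\la\in\mathbb I_j$, orthogonality gives
\begin{equation}\label{circle}
\rho(\la)=\La\int_{-1/2}^{1/2}m_t(0)e(-\la t)\,dt,\qquad\rho(\la)M_\la f=\La\int_{-1/2}^{1/2}U_tf\,e(-\la t)\,dt.
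\end{equation}
Let $L$ run over the powers of two in $[1,\La/2]$. We split $[-1/2,1/2]$ into the sets
\[
\Omega_1:=\{|t|\le1/\La\},\qquad\Omega_L:=\{L/(2\La)<|t|\le L/\La\}\quad(L\ge2),
\]
and define
\[
S_{L,j}f(x):=\Big(L\La\int_{\Omega_L}|U_tf(x)-m_t(0)E_jf(x)|^2\,dt\Big)^{1/2}.
\]

\subsection{Two $TT^*$ estimates}
Let $\sigma_k:=1/(60c_k^3)$ and $\sigma:=\sum_k\sigma_k$. Our hypothesis on $\g$ gives $\sigma>2$. Fix $q_0$ with $120\max_kc_k^2<q_0<\g$. Then $\sigma_kq_0/2>\g_k$, so we can fix $\eta>0$ such that
\begin{equation}\label{eta}
(1+\eta)\g_k<\min\{1,\sigma_kq_0/2\}\qquad\text{for all }k.
\end{equation}
Since $N_k=\La^{\g_k+o(1)}$ and $L\le\La$, for every $\eps>0$ we have
\begin{equation}\label{Theta}
\Theta:=\prod_{k=1}^d\big(N_k^{-1}+L^{-(1+\eta)\g_k}\big)\lesssim_\eps L^{-\g+\eps}.
\end{equation}

\begin{prop}\label{prop:loc}
Let $q_0\le q<\infty$. Then, uniformly in $j$, $L$ and $B\in\mathcal D_j$,
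\begin{align}
\langle S_{L,j}f\rangle_{2,B}&\lesssim L\Theta^{1/q}\,\langle f\rangle_{q',3B},\label{loc1}\\
\langle S_{L,j}f\rangle_{2q,B}&\lesssim(L\Theta^{1/q})^{1/2}\,\langle f\rangle_{2,3B}.\label{loc2}
\end{align}
Moreover,
\begin{equation}\label{mult}
L\La\int_{\Omega_L}\sup_\xi|m_t(\xi)|^2\,dt\lesssim L^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}
Let $f_B$ be the mean of $f$ over $B$, and let $g:=(f-f_B)\ind_{3B}$. On $B$ we have $U_tf-m_t(0)E_jf=U_tg$. Also $\|g\|_p\lesssim|\B|^{1/p}\langle f\rangle_{p,3B}$ for all $p\ge1$.

The operator $U_tU_s^*$ is convolution with $|\B|^{-1}K_{t,s}$, where
\[
K_{t,s}(v):=\frac1{|\B|}\sum_{n\in\B\cap(\B-v)}e\big(tQ(n+v)-sQ(n)\big).
\]
This is a product of $d$ normalized sums of the kind considered in Proposition \ref{prop:cor}. Put
\[
W(v):=\prod_{k=1}^d\ind_{|v_k|\le2N_k}\,(1+L|v_k|/N_k)^{-\sigma_k}.
\]
Let $t,s\in\Omega_L$. In the $k$-th factor, $1+X$ dominates both $1+L|v_k|/N_k$ and $1+\La\|t-s\|$, up to constants. Hence
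\begin{equation}\label{K}
|K_{t,t}(v)|\lesssim W(v),\qquad|K_{t,s}(v)|\lesssim(1+\La\|t-s\|)^{-\sigma/2}W(v)^{1/2}.
\end{equation}
For $0<b<1$ we have $\sum_{|v|\le2N}(1+L|v|/N)^{-b}\lesssim1+NL^{-b}$. Taking $b=(1+\eta)\g_k$ and using \eqref{eta}, we get
\begin{equation}\label{W}
\sum_{v\in\Z^d}W(v)^{q/2}\lesssim|\B|\,\Theta.
\end{equation}

Since $U_t^*U_t=U_tU_t^*$, Young's inequality gives
\begin{equation}\label{young}
\|U_t\|_{\ell^{q'}\to\ell^2}^2=\|U_t^*U_t\|_{\ell^{q'}\to\ell^q}\le|\B|^{-1}\|K_{t,t}\|_{q/2}\lesssim|\B|^{1-2/q'}\Theta^{2/q}.
\end{equation}
We apply this to $g$ and integrate in $t$. As $L\La|\Omega_L|\le2L^2$, we obtain \eqref{loc1}.

To prove \eqref{loc2}, let $\mathcal H:=L^2(\Omega_L,\La\,dt)$ and $\mathcal Ug(x):=(U_tg(x))_{t\in\Omega_L}\in\mathcal H$. Then $\mathcal U\mathcal U^*$ is convolution with $|\B|^{-1}\mathcal K$, where $\mathcal K(v)$ is the integral operator on $\mathcal H$ with kernel $K_{t,s}(v)$. Since $\sigma/2>1$, Schur's test and \eqref{K} give $\|\mathcal K(v)\|\lesssim W(v)^{1/2}$. By Young's inequality and \eqref{W},
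\[
\|\mathcal U\|^2_{\ell^2\to\ell^{2q}(\mathcal H)}=\|\mathcal U\mathcal U^*\|_{\ell^{(2q)'}(\mathcal H)\to\ell^{2q}(\mathcal H)}\lesssim|\B|^{-1}\|W^{1/2}\|_q\lesssim|\B|^{1/q-1}\Theta^{1/q}.
\]
This proves \eqref{loc2}, because $S_{L,j}f=L^{1/2}\|\mathcal Ug\|_{\mathcal H}$ on $B$.

Finally, H\"older's inequality gives $|m_t(\xi)|^2\le|\B|^{-1}\|K_{t,t}\|_1\lesssim\Theta^{2/q_0}$. Now \eqref{mult} follows from \eqref{Theta} and $q_0<\g$.
\end{proof}

\subsection{Proof of formula \eqref{asym}}\label{sec:asym}
Let $\la\to\infty$, and define $j$ by $\la\in\mathbb I_j$. The ratios $N_k/\vp_k(\la)$ are bounded, so it suffices to consider sequences along which they converge to limits $y_k$. We have $y_k^{c_k}\ge2$, since $h_k(N_k)\ge2\la$. By \eqref{circle},
\[
\frac{\la R(\la)}{\prod_k\vp_k(\la)}=\int_{-\la/2}^{\la/2}e(-u)\prod_{k=1}^d\Big(\frac1{\vp_k(\la)}\sum_{|n|\le N_k}e\big(u\lfloor h_k(n)\rfloor/\la\big)\Big)\,du.
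\]
The product is uniformly bounded, and for fixed $u$ it tends to
\[
P(u):=\prod_k\int_{-y_k}^{y_k}e(u|x|^{c_k})\,dx.
\]
By \eqref{mult} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\La\int_{\Omega_L}\sup_\xi|m_t(\xi)|\,dt\lesssim L^{-\delta}.
\end{equation}
So the range $|u|>U$ contributes $O(U^{-\delta})$, uniformly in $\la$. Thus $P$ is integrable and the limit is $\int_\R e(-u)P(u)\,du$. By Fourier inversion, this is the density at $1$ of the image of Lebesgue measure on $\prod_k[-y_k,y_k]$ under $x\mapsto\sum_k|x_k|^{c_k}$. For $s\le2$, Dirichlet's integral shows that this measure gives $[0,s]$ the mass $2^ds^\g\prod_k\Gamma(1+\g_k)/\Gamma(1+\g)$. Differentiating at $s=1$ proves \eqref{asym}. \qed

\subsection{Variation over a dyadic block}
By \eqref{asym} we have $\rho\simeq1$ on $\mathbb I_j$, provided that $j_0$ is large enough.

\begin{lem}\label{lem:block}
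We have $\|M_\la f(x)-E_jf(x)\|_{\mathbf V^2(\mathbb I_j)}\lesssim\sum_LS_{L,j}f(x)$ for all $x\in\Z^d$.
\end{lem}

\begin{proof}
A real smooth function $b$ satisfies
\[
|b(y)-b(x)|^2\le2\big|(b|b|)(y)-(b|b|)(x)\big|\le4\int_x^y|bb'|.
\]
Hence $\|b\|_{\mathbf V^2(\R)}^2\lesssim\|b\|_{L^2}\|b'\|_{L^2}$ for real or complex $b$ with $b,b'\in L^2(\R)$. By Plancherel's theorem,
\begin{equation}\label{sob}
\Big\|\La\int_{\Omega_L}g(t)e(-\la t)\,dt\Big\|_{\mathbf V^2(\R)}^2\lesssim L\La\int_{\Omega_L}|g(t)|^2\,dt.
\end{equation}
Taking $g(t)=m_t(0)$ and using \eqref{circle} and \eqref{mult}, we see that $\|\rho\|_{\mathbf V^2(\mathbb I_j)}\lesssim1$. Therefore $\|1/\rho\|_{\mathbf V^2(\mathbb I_j)}\lesssim1$. Taking $g(t)=U_tf(x)-m_t(0)E_jf(x)$ gives the asserted bound for $\rho(\la)(M_\la f(x)-E_jf(x))$. It remains to multiply by $1/\rho$.
\end{proof}

\begin{rem}\label{rem}
For $\mathbf S_c^d(\la)$ the bound on $\rho$ implies $\sum_{\la\in\mathbb I_j}|R(\la)-R(\la-1)|\lesssim\La^{d/c-1/2}$. Let $\vartheta(z):=\sum_{n\in\Z}z^{\lfloor|n|^c\rfloor}$ and $N:=\La^{1/c}$. Expanding $(1-z)\vartheta(z)^d$ in a power series, we get $|\vartheta(z)|\lesssim N^{1-c/(2d)}$ when $|z|=e^{-1/\La}$ and $|1-z|\simeq1$. So our argument cannot reach $d=o(c^3)$ without improving on the saving of order $c^{-2}$ given by Vinogradov's method.
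\end{rem}

\section{Summation over scales. A square function estimate}\label{sec:sq}

Define
\[
\mathcal Sf:=\Big(\sum_{j\ge j_0}\|M_\la f-E_jf\|_{\mathbf V^2(\mathbb I_j)}^2\Big)^{1/2}.
\]

\begin{thm}\label{thm:sq}
The operator $\mathcal S$ is bounded on $\ell^p(\Z^d)$ for $\g'<p<2\g$. For the spheres $\mathbf S_c^d(\la)$ it is of restricted weak type at $p=\g'$ and at $p=2\g$.
\end{thm}

The next lemma lets us sum over $j$, for a fixed $L$, with a small loss.

\begin{lem}\label{lem:sum}
Let $1\le p_0\le2\le p_1<\infty$ and $b\in\R$. Fix $L$ and a set $\mathbb J$ of integers $j\ge j_0$ with $2^j\ge2L$. Suppose that
\[
\langle S_{L,j}f\rangle_{p_1,B}\lesssim L^b\langle f\rangle_{p_0,3B}\qquad\text{for all }f,\ j\in\mathbb J,\ B\in\mathcal D_j.
\]
Then for $p_0<p<p_1$ and $\eps>0$ we have, uniformly in $L$ and $\mathbb J$,
\[
\Big\|\Big(\sum_{j\in\mathbb J}|S_{L,j}f|^2\Big)^{1/2}\Big\|_p\lesssim L^{b+\eps}\|f\|_p.
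\]
\end{lem}

\begin{proof}
\textbf{Step 1.} We show that for $p_0<p<p_1$,
\begin{equation}\label{vv}
\Big\|\Big(\sum_{j\in\mathbb J}|S_{L,j}f_j|^2\Big)^{1/2}\Big\|_p\lesssim L^b\Big\|\Big(\sum_{j\in\mathbb J}|f_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}
Let $\mathsf A_jF(x)$ be the mean of $F$ over $3B$, where $x\in B\in\mathcal D_j$. These operators are positive, self-adjoint and dominated by the strong maximal function. So $(F_j)\mapsto(\mathsf A_jF_j)$ is bounded on $\ell^u(\Z^d;\ell^s)$ for $1<u<\infty$ and $s=\infty$. By duality it is bounded for $s=1$, and by interpolation for all $1\le s\le\infty$. For $g_j\ge0$, H\"older's inequality on each box gives
\[
\sum_{j\in\mathbb J}\sum_xS_{L,j}f_j(x)\,g_j(x)\lesssim L^b\sum_x\sum_{j\in\mathbb J}\big(\mathsf A_j|f_j|^{p_0}(x)\big)^{1/p_0}\big(\mathsf A_jg_j^{p_1'}(x)\big)^{1/p_1'}.
\]
Apply the Cauchy--Schwarz inequality in $j$ and H\"older's inequality in $x$. Then use the bound for $(\mathsf A_j)$ with $(u,s)=(p/p_0,2/p_0)$ and with $(u,s)=(p'/p_1',2/p_1')$. Duality gives \eqref{vv}.

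\textbf{Step 2.} We show that
\begin{equation}\label{ao}
\|S_{L,j}D_if\|_2\lesssim L^22^{-\delta|i-j|}\|D_if\|_2.
\end{equation}
Let $g:=D_if$ and $t\in\Omega_L$. It suffices to prove that $\|U_tg-m_t(0)E_jg\|_2\lesssim L2^{-\delta|i-j|}\|g\|_2$.

Suppose first that $i>j$. Then $g$ is constant on each $B'\in\mathcal D_{i-1}$. The function $U_tg-m_t(0)E_jg$ vanishes on every $B\in\mathcal D_j$ with $3B\subseteq B'$. By \eqref{N}, the other points make up a proportion $O(2^{-\delta(i-j)})$ of $B'$. At these points the function is bounded by $2\max_{3B'}|g|$. Squaring and summing over $B'$ gives the claim.

Suppose now that $i\le j$. Then $E_ig=E_jg=0$, so we need only bound the $\ell^2$ operator norm of $U_t(\mathrm{Id}-E_i)$, or of its adjoint. For every $F$ we have
\[
\|F-E_iF\|_2\lesssim\max_{|v_k|\le N_k(i)}\|F-F(\cdot+v)\|_2.
\]
By the bound for the total variation of \eqref{factor}, such a translation changes the kernel of $U_t^*$ by $O(L\max_kN_k(i)/N_k(j))$ in $\ell^1$. The claim again follows from \eqref{N}.

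\textbf{Step 3.} We have $f=\sum_iD_if$ pointwise. So the square function in the lemma is at most $\sum_{m\in\Z}F_mf$, where
\[
F_mf:=\Big(\sum_{j\in\mathbb J}|S_{L,j}D_{j+m}f|^2\Big)^{1/2}.
\]
This is the pointwise norm of a linear Hilbert space valued operator. By \eqref{vv} and \eqref{mart}, its norm on $\ell^{\tilde p}$ is $O(L^b)$ for every $\tilde p\in(p_0,p_1)$. By \eqref{ao}, its norm on $\ell^2$ is $O(L^22^{-\delta|m|})$. For small $\theta>0$ we can write $1/p=(1-\theta)/\tilde p+\theta/2$ with $\tilde p\in(p_0,p_1)$. Interpolation bounds the norm on $\ell^p$ by $O(L^{(1-\theta)b+2\theta}2^{-\delta\theta|m|})$. We take $\theta$ small and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sq}]
Let $\mathcal S_Lf:=(\sum_j|S_{L,j}f|^2)^{1/2}$, the sum being over $j\ge j_0$ with $2^j\ge2L$. Lemma \ref{lem:block} gives $\mathcal Sf\lesssim\sum_L\mathcal S_Lf$.

If $q_0\le q<\g$, then $L\Theta^{1/q}\lesssim L^{-\delta}$ by \eqref{Theta}. Proposition \ref{prop:loc} and Lemma \ref{lem:sum} yield $\|\mathcal S_Lf\|_p\lesssim L^{-\delta}\|f\|_p$ for $p\in(q',2)\cup(2,2q)$, and hence also for $p=2$. Summing over $L$ and letting $q\to\g$ proves the first assertion.

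For the spheres $\mathbf S_c^d(\la)$ we have $\Theta\simeq\min\{\La,L^{1+\eta}\}^{-\g}$. We claim that for every finite $q\ge q_0$,
\begin{equation}\label{sharp}
\|\mathcal S_Lf\|_{q'}\lesssim L^{1-\g/q}\|f\|_{q'},\qquad\|\mathcal S_Lf\|_{2q}\lesssim L^{(1-\g/q)/2}\|f\|_{2q}.
\end{equation}
Consider first the scales with $2L\le\La\le L^{1+\eta}$. By Proposition \ref{prop:loc} and H\"older's inequality on each box, $S_{L,j}$ has norm $O(L\La^{-\g/q})$ on $\ell^{q'}$ and norm $O((L\La^{-\g/q})^{1/2})$ on $\ell^{2q}$. These bounds form geometric series in $j$, whose sums are as in \eqref{sharp}. For the scales with $\La>L^{1+\eta}$, use Proposition \ref{prop:loc} with some $\tilde q\in(q,(1+\eta)q)$, and then Lemma \ref{lem:sum}. Since $1-(1+\eta)\g/\tilde q<1-\g/q$, the loss $L^\eps$ is harmless. This proves \eqref{sharp}.

We finish with Bourgain's argument from \cite{B1}. Fix $q_0\le q_2<\g<q_1$. Let $F\subset\Z^d$ be finite and let $\alpha,L_0>0$. Estimate $\sum_{L\le L_0}\mathcal S_L\ind_F$ by \eqref{sharp} with $q_1$, and $\sum_{L>L_0}\mathcal S_L\ind_F$ by \eqref{sharp} with $q_2$. By Chebyshev's inequality, $|\{\mathcal S\ind_F>\alpha\}|$ is bounded by a multiple of each of
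\[
|F|\sum_{i=1}^2\big(\alpha^{-1}L_0^{1-\g/q_i}\big)^{q_i'}\qquad\text{and}\qquad|F|\sum_{i=1}^2\alpha^{-2q_i}L_0^{q_i-\g}.
\]
For $L_0=\alpha^{-1/(\g-1)}$ the first expression equals $2\alpha^{-\g'}|F|$. For $L_0=\alpha^2$ the second equals $2\alpha^{-2\g}|F|$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gen}. Ergodic theorems}\label{sec:pf}

\subsection{Variational estimates}\label{sec:var}
By monotonicity in $r$ we may assume that $2<r<\infty$. We may also ignore the finitely many $\la<2^{j_0}$. For $\la\in\mathbb I_j$ put $\mathcal E_\la f:=M_\la f-E_jf$. In view of \eqref{mart}, it suffices to estimate the sublinear operator $\mathcal Vf:=V^r(\mathcal E_\la f:\la\ge2^{j_0})$.

Separating the increments inside a block $\mathbb I_j$ from those between two blocks, we get
\[
\mathcal Vf\le V^2(\mathcal E_\la f:\la\ge2^{j_0})\lesssim\mathcal Sf.
\]
If $f=\ind_F$, then $|\mathcal E_\la f|\le1$, so we also have $(\mathcal V\ind_F)^r\lesssim(\mathcal S\ind_F)^2$. Thus restricted weak type of $\mathcal S$ at an exponent $p$ implies restricted weak type of $\mathcal V$ at both $p$ and $pr/2$. Theorem \ref{thm:sq} now gives Theorem \ref{thm:main}(ii). Together with the Marcinkiewicz interpolation theorem, it gives \eqref{V} for $\g'<p<\g r$.

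\subsection{Convergence}\label{sec:conv}
Let $\g'<p<\infty$ and $f\in L^p(X)$. Inequality \eqref{V} with a large finite $r$ shows that $A_\la f$ converges almost everywhere and that $\sup_\la|A_\la f|\in L^p(X)$. Hence $A_\la f$ also converges in norm.

To identify the limit, note that by \eqref{circle} the multiplier of $M_\la$ is
\[
\rho(\la)^{-1}\int_{-\La/2}^{\La/2}m_{u/\La}(\xi)e(-u\la/\La)\,du.
\]
Suppose that $\xi_k\notin\Z$ for some $k$. Summation by parts in \eqref{factor} gives $|m_{u/\La}(\xi)|\lesssim(1+|u|)/(N_k\|\xi_k\|)$, which tends to zero for fixed $u$. By \eqref{tail} the multiplier tends to zero. At $\xi=0$ it equals one. The spectral theorem identifies the limit for $f\in L^2(X)$, and the general case follows by density.

\subsection{Necessary conditions}\label{sec:nec}
We use three examples on $\Z^d$. Recall that $R(\la)=\la^{\g-1+o(1)}$, and that $R(\la)\simeq\la^{\g-1}$ when the $h_k$ are multiples of powers.

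The first is the point mass $f=\ind_{\{0\}}$, as in \cite{MSW}. Here $M_\la f(x)$ equals $1/R(\la)$ for $\la=Q(x)$ and vanishes otherwise. So the $p$-th power of the $\ell^p$ norm of the maximal function, or of any $r$-variation, is at least $\sum_{\la\ge\la_0}R(\la)^{1-p}$. This diverges for $p<\g'$. For multiples of powers it also diverges for $p=\g'$.

The second is a discrete form of the radial focusing example for spherical means, compare \cite{JSW}. Let $r<\infty$. Put $b_\la:=(-1)^\la(\la\log\la)^{-1/r}$ for $\la\ge2$, put $b_0=b_1=0$, and let $f(n):=b_{Q(n)}$. Then $M_\la f(0)=b_\la$, and this sequence has infinite $r$-variation. On the other hand, $\|f\|_p^p=\sum_\la R(\la)|b_\la|^p$ is finite for $p>\g r$. For $\mathbf S_c^d(\la)$ it is also finite for $p=\g r$, because $\g>1$.

It remains to exclude $r\le2$ in Theorem \ref{thm:main}(i) when $\g'<p<2\g$. If \eqref{V} held, Theorem \ref{thm:sq} would give
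\[
\|V^2(E_jf:j\ge j_0)\|_p\lesssim\|f\|_p.
\]
Choose $j_1<\ldots<j_n$ for which the numbers $N_1(j_i)$ are distinct, and fix $B\in\mathcal D_{j_n}$. Let $\epsilon_i(x)=\pm1$ according to which half of its dyadic interval of length $N_1(j_i)$ contains $x_1$. Put $f:=\ind_B\sum_i\epsilon_i$. The $\epsilon_i$ are independent signs on $B$, so $\|f\|_p\lesssim n^{1/2}|B|^{1/p}$. Also $E_{j_i}f=\sum_{i'>i}\epsilon_{i'}$ on $B$. By Qian's theorem \cite{Q}, the $2$-variation of a simple random walk of length $n$ has exact order $(n\log\log n)^{1/2}$ in probability. This is a contradiction for large $n$.

This completes the proofs of Theorem \ref{thm:main}, Corollary \ref{cor} and Theorem \ref{thm:gen}. \qed

\section{Proof of Theorem \ref{thm:ae}. Generic coefficients}\label{sec:ae}

Now $\g=d/c>4$. We may restrict $a$ to a cube $[H^{-1},H]^d$. In Section \ref{sec:box} we take every $N_k$ equal to the least power of two $N$ with $N^c\ge4H\La$. Then the boxes do not depend on $a$, and \eqref{N} remains true. Let
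\[
g_{k,t}(n):=\ind_{[-N,N]}(n)\,e(t\lfloor a_k|n|^c\rfloor),\qquad\omega_k(t):=N^{-3}\int_0^1\Big|\sum_ng_{k,t}(n)e(n\xi)\Big|^4d\xi.
\]
The following lemma replaces Proposition \ref{prop:cor}.

\begin{lem}\label{lem:ae}
Let $t\in\Omega_L$. If $L\le N^{1/2}$, then $\omega_k(t)\lesssim L^{-1/c}$ for every $a_k\in[H^{-1},H]$. For all $L$,
\[
\int_{1/H}^H\omega_k(t)\,da_k\lesssim L^{-1/c}(\log N)^6.
\]
\end{lem}

\begin{proof}
Both claims are trivial for $L=1$, so assume that $|t|\simeq L/\La$. Expanding the fourth power expresses $\omega_k(t)$ as a sum over $n_1+n_2=n_3+n_4$.

For the first claim, remove the integer parts and replace this sum by an integral. Both steps cost $O(L/N)=O(1/L)$. With $\tau:=ta_kN^c$ we obtain
\[
\omega_k(t)=\int_\R\Big|\int_{-1}^1e(\tau|y|^c+\xi y)\,dy\Big|^4d\xi+O(1/L).
\]
By the second derivative test, the inner integral is $O(L^{-1/\max\{2,c\}})$; when $c>2$ one first discards $|y|\le L^{-1/c}$. Plancherel's theorem then gives $\omega_k(t)\lesssim L^{-2/\max\{2,c\}}\le L^{-1/c}$.

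For the second claim, use \eqref{floor} with $J=N^4$ and the triangle inequality in $L^4(d\xi\,da_k)$. For $n\ne0$ we have $\int_{1/H}^Hw(a_k|n|^c)\,da_k\lesssim J^{-1}\log J$. So the error term contributes $O(N^{-3}\log N)$. The coefficients $c_m(t)$ have total size $O(\log N)$. It therefore suffices to prove the bound $L^{-1/c}(\log N)^2$ with $e(\alpha a_k|n|^c)$ in place of $e(t\lfloor a_k|n|^c\rfloor)$, for any $|\alpha|\ge|t|$.

Integrating in $a_k$ bounds this expression by a multiple of
\[
N^{-3}\sum_{\substack{n_1+n_2=n_3+n_4\\|n_i|\le N}}\frac1{1+|t\Delta|},\qquad\Delta:=|n_1|^c+|n_2|^c-|n_3|^c-|n_4|^c.
\]
Write $u:=n_3-n_1$ and $v:=n_4-n_1$. The terms with $uv=0$ contribute $O(1/N)=O(L^{-1/c})$. If $\max_i|n_i|\simeq P$, then
\[
|\Delta|=c(c-1)\Big|\int_0^u\!\int_0^v|n_1+x+y|^{c-2}\,dy\,dx\Big|\gtrsim|uv|P^{c-2},
\]
because $|n_1+x+y|\simeq P$ on a fixed proportion of the rectangle. So the terms with $uv\ne0$ and $\max_i|n_i|\simeq P$ contribute at most a multiple of
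\[
N^{-3}P^3\min\{1,(|t|P^c)^{-1}\}(\log N)^2\le N^{-3}P^2|t|^{-1/c}(\log N)^2.
\]
We sum over dyadic $P\le N$ and use $|t|^{-1/c}\simeq NL^{-1/c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Fix $q\in[4,\g)$. Since $|K_{t,t}|\le1$, Plancherel's theorem gives
\[
|\B|^{-1}\sum_v|K_{t,t}(v)|^{q/2}\le|\B|^{-1}\sum_v|K_{t,t}(v)|^2\lesssim\prod_k\omega_k(t).
\]
We use this in place of \eqref{K} and \eqref{W}, both in \eqref{young} and in the last line of the proof of Proposition \ref{prop:loc}. Put
\[
C_{L,j}^2:=L\La\int_{\Omega_L}\prod_k\omega_k(t)^{2/q}\,dt.
\]
Then \eqref{loc1} holds with $C_{L,j}$ in place of $L\Theta^{1/q}$, and the left side of \eqref{mult} is $O(C_{L,j}^2)$.

If $L\le N^{1/2}$, Lemma \ref{lem:ae} gives $C_{L,j}^2\lesssim L^{2-2\g/q}$ for every $a$. Suppose that $L>N^{1/2}$. Since $\omega_k$ depends on $a$ only through $a_k$, Fubini's theorem, H\"older's inequality and Lemma \ref{lem:ae} give
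\[
\int_{[1/H,H]^d}C_{L,j}^2\,da\lesssim_\eps L^{2-2\g/q+\eps}.
\]
For each $L$ there are only $O(\log2L)$ such $j$. As $q<\g$, for small $\delta$ the sum of $L^{2\delta}C_{L,j}^2$ over these pairs $(L,j)$ is finite almost everywhere. Thus, for almost every $a$,
\[
C_{L,j}\lesssim_{a,q}L^{-\delta}\qquad\text{for all }L\text{ and }j.
\]
Fix an $a$ for which this holds along a sequence $q\to\g$.

We now have \eqref{mult}, which is the only estimate for exponential sums used in Section \ref{sec:asym} and Lemma \ref{lem:block}. Lemma \ref{lem:sum} uses none. Hence \eqref{asym} holds, and Lemma \ref{lem:sum} with $(p_0,p_1)=(q',2)$ shows that $\mathcal S$ is bounded on $\ell^p(\Z^d)$ for $\g'<p<2$. Section \ref{sec:var} then gives \eqref{V} for $r>2$ and $\g'<p<r$. Convergence follows as in Section \ref{sec:conv}. The point mass of Section \ref{sec:nec} shows that the maximal inequality fails for $p\le\g'$.
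\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHK} T. C. Anderson, B. Cook, K. Hughes, A. Kumchev, \emph{Improved $\ell^p$-boundedness for integral $k$-spherical maximal functions}, Discrete Anal. (2018), Paper No. 10.

\bibitem{AZ} G. I. Arkhipov, A. N. Zhitkov, \emph{Waring's problem with nonintegral exponent}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 1138--1150.

\bibitem{BORSS} D. Beltran, R. Oberlin, L. Roncal, A. Seeger, B. Stovall, \emph{Variation bounds for spherical averages}, arXiv:2009.07366.

\bibitem{Bh} A. Bhargava, \emph{Mean value estimates for a real-exponent analogue of Waring's problem}, arXiv:2608.18356.

\bibitem{BSS} A. Bhojak, S. Samanta, S. Shrivastava, \emph{Variational estimates for discrete spherical averages: $\ell^p$-boundedness and related arithmetic obstructions}, arXiv:2601.00654.

\bibitem{B1} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

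\bibitem{B2} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

\bibitem{C} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{HB} D. R. Heath-Brown, \emph{A new $k$-th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. 296 (2017), 88--103; arXiv:1601.04493.

\bibitem{Hu} K. Hughes, \emph{Problems and results related to Waring's problem: maximal functions and ergodic averages}, arXiv:1310.7904.

\bibitem{I} A. D. Ionescu, \emph{An endpoint estimate for the discrete spherical maximal function}, Proc. Amer. Math. Soc. 132 (2004), 1411--1417.

\bibitem{ILMS} A. Iosevich, B. Langowski, M. Mirek, T. Z. Szarek, \emph{Lattice points problem, equidistribution and ergodic theorems for certain arithmetic spheres}, arXiv:2106.12015.

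\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt, M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems 18 (1998), 889--935.

\bibitem{JSW} R. L. Jones, A. Seeger, J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.

\bibitem{Mad} M. G. Madritsch, \emph{Waring's problem for pseudo-polynomials}, arXiv:2601.10351.

\bibitem{Ma} A. Magyar, \emph{Diophantine equations and ergodic theorems}, Amer. J. Math. 124 (2002), 921--953.

\bibitem{MSW} A. Magyar, E. M. Stein, S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. 155 (2002), 189--208.

\bibitem{Q} J. Qian, \emph{The $p$-variation of partial sum processes and the empirical process}, Ann. Probab. 26 (1998), 1370--1383.

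\bibitem{St} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. 81 (1975), 477--478.

\bibitem{UZ} R. Urban, J. Zienkiewicz, \emph{Weak type $(1,1)$ estimates for a class of discrete rough maximal functions}, Math. Res. Lett. 14 (2007), 227--237.

\end{thebibliography}

\end{document}
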